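# A short proof that amenable graphs are recognizable and compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Köbler, Rattan and Verbitsky characterized the graphs that color refinement identifies, recognized them in time O((n+m) log n), and proved that they are compact. We give a short proof of these results. One cycle count replaces the four global obstructions in the necessity proof. One leaf-deletion induction gives both sufficiency and compactness. Apart from the running time of color refinement, the only result we quote is König's theorem.

## 1. Introduction

Graphs are finite, simple and vertex-colored, possibly with a single color. Isomorphisms preserve colors. *Color refinement* starts from the given coloring $C^0$ and computes

$$C^{i+1}(v)=\big(C^i(v),\ \{\!\{C^i(w):w\in N(v)\}\!\}\big).$$

Two graphs are *equivalent* if they have the same multiset of colors in every round. A graph is *amenable* if every equivalent graph is isomorphic to it.

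A *fractional isomorphism* from $G$ to $H$ is a doubly stochastic matrix $S$ such that $A_GS=SA_H$, and $S(u,v)=0$ whenever $u$ and $v$ have different initial colors. Here $A_G$ is the adjacency matrix of $G$. The graph $G$ is *compact* if every fractional isomorphism from $G$ to itself is a convex combination of automorphisms.

The partition of $V(G)$ into color classes eventually stabilizes, and its classes are then called *cells*. Two vertices of the same cell have equally many neighbors in each cell. So $G$ splits into *blocks*: a regular *inner block* $G[X]$ on each cell, and a biregular bipartite *cross block* $G[X,Y]$ between any two cells.

The *flip* of $G$ is obtained by complementing every block that contains more than half of its possible edges. The *core* of a graph is its largest subgraph of minimum degree at least 2. It is obtained by repeatedly deleting vertices of degree at most 1, and it may be empty.

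**Theorem.** *For a graph $G$ with flip $F$, the following are equivalent.*

- **(i)** *$G$ is amenable.*
- **(ii)** *Every component of the core of $F$ is a 5-cycle whose vertex set is a cell.*
- **(iii)** *For every graph $H$, every fractional isomorphism from $G$ to $H$ is a convex combination of isomorphisms.*

**Corollary.** *Amenable graphs are compact. Amenability of a graph with $n$ vertices and $m$ edges can be decided in time $O((n+m)\log n)$.*

### Previous work

Arvind, Köbler, Rattan and Verbitsky [1] characterized amenability by a list of conditions on the cells and proved the Corollary. Section 6 shows that their conditions are equivalent to (ii).

Independently, Kiefer, Schweitzer and Selman [2] obtained a characterization and the same time bound. The flip is their idea, and (ii) is a reformulation of their "bouquet forest" condition. Earlier, Tinhofer [3, 4] had proved the compactness of trees, cycles and matchings. I know of no later simplification of these proofs.

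The proof in [1] has four stages.

1. It quotes the classifications of uniquely realizable regular and biregular graphs by Johnson [5] and Koren [6].
2. It excludes four patterns of cells, using several different invariants.
3. It derives a rooted tree structure and uses it to construct isomorphisms.
4. It proves compactness separately, by building convex combinations along each tree and then multiplying them across trees. This stage quotes Tinhofer's results and a lemma of Ramana, Scheinerman and Ullman [7].

### What is new

The results are known, and the contribution is the proof.

- **One global obstruction.** All four patterns produce the same configuration, which we call a ring. A single count of cycles excludes it (Lemma 3).
- **One induction.** We find just one isomorphism inside the support of a fractional isomorphism. This gives sufficiency and compactness together. The Theorem needs no rooted tree structure, monotonicity lemma or product decomposition.
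- **No quoted classification.** What is needed from [3–7] is proved directly.

The further results of [1], on a hierarchy of graph classes and on P-hardness, are not considered here. We use two classical facts.

**König's theorem [8].** A nonnegative square matrix whose row and column sums all equal the same positive number has a *positive diagonal*: a set of positive entries, one in each row and each column.

**Fast refinement [9].** The cells of a graph can be computed in time $O((n+m)\log n)$.

## 2. Mates

Fix $G$ and its flip $F$. "Cell" always means a cell of $G$.

A *mate* of $G$ is a graph on the same colored vertex set in which every vertex has as many neighbors in each cell as it has in $G$. Mates of $F$ are defined in the same way. Thus we obtain a mate by replacing blocks, independently of each other, with blocks of the same degrees. This surgery is also the starting point of [1].

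The following lemma is standard (see [3, 7]).

**Lemma 1.**

- (a) *In a mate of $G$, every vertex has the same colors $C^i$ as in $G$. Conversely, every graph equivalent to $G$ is isomorphic to a mate of $G$.*
- (b) *If $S$ is a fractional isomorphism from $G$ to $H$, then $G$ and $H$ are equivalent, and $S(u,v)>0$ implies $C^i_G(u)=C^i_H(v)$ for all $i$.*

*Proof.* (a) The first claim follows by induction on $i$, since each class of $C^i_G$ is a union of cells. For the converse, choose $s$ so that the classes of $C^s_G$ are the cells. Rename the vertices of an equivalent graph $H$ so that $C^{s+1}_H=C^{s+1}_G$. Then $H$ is a mate, by the definition of $C^{s+1}$.

(b) The claim about colors holds for $i=0$. Assume it for $i$, and let $p,q$ be the indicator vectors in $G,H$ of one value of $C^i$. Then $Sq=p$ and $S^{\top}p=q$. In particular, this color occurs equally often in both graphs.

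The vectors $x=A_Gp$ and $y=A_Hq$ count neighbors of this color. From $A_GS=SA_H$ and its transpose we get $Sy=x$ and $S^\top x=y$. Hence $x^\top x=x^\top Sy=y^\top y$, and

$$\sum_{u,v}S(u,v)(x_u-y_v)^2=x^\top x-2x^\top Sy+y^\top y=0 .$$

So $S(u,v)>0$ implies $x_u=y_v$. As the color was arbitrary, the claim holds for $i+1$. ∎

Consequently, every fractional isomorphism from $G$ to a mate $H$ is *cell-preserving*: it vanishes outside the diagonal submatrices $S_X$ indexed by the cells $X$.

The same blocks are complemented in the flips of $G$ and $H$. So flipping is a bijection $H\mapsto F'$ from the mates of $G$ to the mates of $F$. For a cell-preserving doubly stochastic matrix $S$,

$$A_GS=SA_H\iff A_FS=SA_{F'}. \tag{1}$$

Indeed, each equation splits into equations for the individual blocks. Complementing a block replaces its matrix $M$ by $J-M$ or $J-I-M$, where $J$ is an all-ones matrix, and $S_XJ=J=JS_Y$.

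## 3. Necessity: (i) implies (ii)

Let $G$ be amenable. By Lemma 1 and (1):

> (★) Any two mates of $F$ are isomorphic by a map that sends each cell to itself.

### 3.1 Single blocks

The next lemma is the part of the results of Johnson and Koren that we need.

**Lemma 2.** *Every block of $F$ of minimum degree at least 2 is a 5-cycle.*

*Proof.* By (★), the degrees of a block determine it up to cell-preserving isomorphism.

*Inner blocks.* Let the block have $r$ vertices and degree $d\ge2$. Since $F$ is a flip, $r\ge 2d+1$. For $t>d$ with $td$ even, let $\mathrm{Circ}(t)$ be the graph on $\mathbb Z_t$ that joins $x$ to $x\pm1,\dots,x\pm\lfloor d/2\rfloor$, and also to $x+t/2$ if $d$ is odd. It is connected and $d$-regular.

If $r\ge2d+2$, then $\mathrm{Circ}(r)$ and the disjoint union of $K_{d+1}$ and $\mathrm{Circ}(r-d-1)$ contradict uniqueness. So $r=2d+1$. Then $d=2k$ is even, and the complement of $\mathrm{Circ}(r)$ is also $d$-regular.

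The edge $\{0,2k\}$ of this complement lies in no triangle, because in $\mathrm{Circ}(r)$ every other vertex is adjacent to $0$ or $2k$. If $k\ge2$, however, every edge of $\mathrm{Circ}(r)$ lies in a triangle. Hence $k=1$, and the block is a 5-cycle.

*Cross blocks.* Let $r=|X|\le|Y|$, and suppose that $F[X,Y]$ has degree $a$ on $X$ and degree $b\ge2$ on $Y$. Since $b\le r/2$, we have $b\le r-2$.

Suppose some vertices have prescribed degrees that are at most $t$ and whose sum is divisible by $t$. We can *wrap* them around $t$ other vertices: lay intervals of the prescribed lengths end to end around $\mathbb Z_t$, and join each vertex to its interval. All $t$ points then receive the same degree. We use this to build two blocks with degrees $a$ and $b$.

- Give two vertices of $X$ the same $a$ neighbors. Each vertex of $Y$ still needs $b$ or $b-2$ neighbors, for a total of $(r-2)a$. Wrap $Y$ around the other $r-2$ vertices of $X$.
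- Identify $X$ with $\mathbb Z_r$. Join $r$ vertices of $Y$ to the $r$ different cyclic intervals of length $b$. The rest of $Y$ needs $r(a-b)$ edges in total. Wrap it around $X$.

In the first block, two vertices of $X$ have the same neighborhood. In the second, no two do, because the cyclic intervals of length $b$ separate any two points. This contradicts uniqueness. ∎

The nonempty blocks of $F$ are therefore of two kinds.

- An inner block is a 5-cycle or a perfect matching with at least two edges.
- A cross block consists of at least two disjoint equal stars, with centers in the smaller cell and leaves in the larger. If the cells have equal size, it is a perfect matching.

### 3.2 Rings

A *pair* is a set of two vertices in the same cell. Two disjoint pairs are *linked* if the edges between them form a perfect matching, called their *link*. A *ring* is a cyclic sequence of $k\ge3$ pairwise disjoint pairs, each linked to the next. No condition is placed on any other edges.

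**Lemma 3.** *No mate of $F$ contains a ring.*

*Proof.* Suppose that a mate contains a ring $P_1,\dots,P_k$, with indices modulo $k$. To *switch* a link is to replace it by the other perfect matching between its two pairs. This gives another mate. The $k$ links can be switched independently, so we get $2^k$ mates.

In each of them, the links form either two $k$-cycles or one $2k$-cycle. Call the mate *even* or *odd* accordingly. Every switch changes this parity, so half of the mates are even.

Consider a $k$-cycle in the complete graph on $V(F)$. If, for some $i$, it has no edge between $P_i$ and $P_{i+1}$, then switching that link shows that it lies in equally many even and odd mates.

Every other $k$-cycle has exactly one edge between $P_i$ and $P_{i+1}$ for each $i$, and no further edges. If it lies in one of our mates, it therefore consists of link edges. An even mate has two such cycles, and an odd mate has none.

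So the even mates have, on average, two more $k$-cycles than the odd mates. This contradicts (★). ∎

Switches are classical, and Barrus [10] compares triangle counts before and after a single switch. The even and odd sets of links are the two double covers of a cycle, the simplest case of the twist of Cai, Fürer and Immerman [11]. Averaging over all $2^k$ choices makes the rest of the graph irrelevant.

### 3.3 Finding a ring

Vertices of degree at most 1 can be deleted from $F$ a whole cell at a time, so the core is induced by a union of cells. Let $T$ be the graph on these cells whose edges are the nonempty cross blocks. By Lemma 2, it suffices to show that $T$ has no edges.

Every nonempty block contains two linked pairs. In a matching or a union of stars, use two edges from different components. In the 5-cycle $01234$, use $\{0,3\}$ and $\{1,2\}$.

We may *relabel* a block by permuting vertices within its cells while leaving all other blocks unchanged. The result is a mate. So each nonempty block can be made to link any two prescribed disjoint pairs: one in each cell for a cross block, or both in its cell for an inner block.

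If $T$ had a cycle, we could choose a pair in each of its cells and link consecutive pairs, obtaining a ring. Hence $T$ is a forest.

Suppose that $T$ has an edge. Discard its isolated cells, and let $r$ be the largest size of a remaining cell. Take a maximal path $Y_1\dots Y_l$ of cells of size $r$, where $l\ge1$.

A vertex of $Y_i$ has degree at least 2 in the core, but each edge of $T$ at $Y_i$ gives it only one neighbor. As $Y_i$ is not isolated, it meets at least two nonempty blocks of the core. Since $T$ is a forest, we can choose distinct nonempty blocks $B$ at $Y_1$ and $B'$ at $Y_l$ that lie in the core and are not on the path.

By maximality and acyclicity, each of $B,B'$ is inner or leads to a strictly smaller cell, and they do not both lead to the same smaller cell. In either case $r\ge4$, by the description of the blocks after Lemma 2.

Choose disjoint pairs $P_i,Q_i$ in each $Y_i$, and relabel as follows.

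- The blocks of the path are perfect matchings. Make them link $P_i$ to $P_{i+1}$ and $Q_i$ to $Q_{i+1}$.
- If $B$ is inner, make it link $P_1$ to $Q_1$. Otherwise $B$ has at least two stars, each with at least two leaves in $Y_1$. Give each of two stars one leaf in $P_1$ and one in $Q_1$. Their centers form a pair $R$ linked to both $P_1$ and $Q_1$.
- In the same way, make $B'$ link $P_l$ to $Q_l$, either directly or through a pair $R'$.

Consider the cyclic sequence

$$P_1,\dots,P_l,\ R',\ Q_l,\dots,Q_1,\ R,$$

omitting $R$ or $R'$ when the corresponding block is inner. It has at least three pairs, because for $l=1$ the distinct blocks $B,B'$ cannot both be inner. So it is a ring, contrary to Lemma 3. This proves (ii). ∎

## 4. Rounding: (ii) implies (iii)

Assume (ii), and let $S$ be a fractional isomorphism from $G$ to $H$. Call a map $\varphi$ *supported* if $S(v,\varphi(v))>0$ for every $v$ in its domain.

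It suffices to find one supported isomorphism from $G$ to $H$. Indeed, let $P$ be its permutation matrix, and put $\varepsilon=\min_v S(v,\varphi(v))$. If $\varepsilon=1$, then $S=P$. Otherwise $(S-\varepsilon P)/(1-\varepsilon)$ is a fractional isomorphism with fewer positive entries, and we finish by induction on their number.

By Section 2, we may assume that $H$ is a mate of $G$, with flip $F'$, and that $S$ is cell-preserving. By (1), it is enough to find a supported isomorphism $F\to F'$, and

$$\sum_{w\in N_F(u)}S(w,v)=\sum_{w\in N_{F'}(v)}S(u,w)\qquad\text{for all }u,v. \tag{2}$$

We construct a supported isomorphism $F[W]\to F'[W]$ for every union $W$ of cells, by induction on $|W|$.

**Case 1: the vertices of some cell $Y\subseteq W$ have degree 1 in $F[W]$, and their neighbors lie in another cell $X$.**

The same then holds in $F'[W]$. By induction, take a supported isomorphism $\varphi$ on $W\setminus Y$. For $x\in X$, put

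$$L_x=N_F(x)\cap Y,\qquad L'_x=N_{F'}(\varphi(x))\cap Y .$$

Each of these two families partitions $Y$, and all the parts have the same size.

Apply (2) first with $u\in L_x$ and $v=\varphi(x)$, and then with $u=x$ and $v\in L'_x$. This shows that every row and column of the $L_x\times L'_x$ submatrix of $S$ sums to $S(x,\varphi(x))>0$. (The same identity is used in [1].) König's theorem gives a supported bijection $L_x\to L'_x$. These bijections extend $\varphi$ to an isomorphism on $W$.

**Case 2: there is no such cell.**

Cells whose vertices have degree at most 1 in $F[W]$ then have no edges to other cells of $W$. The remaining cells of $W$ therefore induce a subgraph of minimum degree at least 2, which lies in the core. By (ii), all cross blocks of $F[W]$ are empty, and hence so are those of $F'[W]$.

We may thus treat each cell $X$ separately. The graphs $F[X]$ and $F'[X]$ are both edgeless, both perfect matchings, or both 5-cycles.

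*Edgeless graphs.* Apply König's theorem to $S_X$.

*Perfect matchings.* By (2), the submatrix of $S$ indexed by the ends of an edge of $F[X]$ and of an edge of $F'[X]$ has the form

$$\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix}.$$

The numbers $\alpha+\beta$ form a doubly stochastic matrix indexed by the edges. Match the edges along a positive diagonal of this matrix. For each two matched edges, $\alpha>0$ or $\beta>0$, which gives a supported bijection between their ends.

*5-cycles.* Label both cycles by $\mathbb Z_5$ in cyclic order, and put $M(a,b)=S(a+b,a-b)$. This change of variables is a bijection of $\mathbb Z_5^2$. Equation (2) at $(u,v)=(a+b+1,a-b)$ reads

$$M(a,b)+M(a+1,b+1)=M(a+1,b)+M(a,b+1).$$

So $M(a+1,b)-M(a,b)$ does not depend on $b$, and $M(a,b)=f(a)+g(b)$ for some functions $f,g$. Normalize them so that $\min g=0$. Then $f\ge0$, since $M\ge0$.

As $M\neq0$, some $f(a)$ or some $g(b)$ is positive. In the first case the reflection $u\mapsto 2a-u$ is supported. In the second case the rotation $u\mapsto u-2b$ is supported. This proves (iii). ∎

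## 5. Completing the proofs

**(iii) implies (i).** By Lemma 1(a), it suffices to show that every mate $H$ is isomorphic to $G$. Put $S(u,v)=1/|X|$ if $u$ and $v$ lie in the same cell $X$, and $S(u,v)=0$ otherwise.

Let $d_{XY}$ be the number of neighbors in $Y$ of a vertex of $X$. For $u\in X$ and $v\in Y$, double counting gives

$$(A_GS)(u,v)=\frac{d_{XY}}{|Y|}=\frac{d_{YX}}{|X|}=(SA_H)(u,v).$$

So $S$ is a fractional isomorphism, and by (iii) an isomorphism exists. The Theorem is proved. ∎

**Proof of the Corollary.** Compactness is (iii) with $H=G$.

For recognition, compute the cells in time $O((n+m)\log n)$, and radix-sort the edges into blocks. A block that must be complemented has fewer than twice as many possible edges as actual edges. So $F$ can be built in further time $O(n+m)$, and it has at most $m$ edges.

Compute the core of $F$ by deleting vertices of degree at most 1. Check that each remaining vertex lies in a cell of size 5 and has exactly two remaining neighbors, both in that cell. This tests (ii) in linear time. ∎

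## 6. The original form of the characterization

Nothing above depends on this section. It translates (ii) into the exact statement of [1].

Call a cell $X$ *heterogeneous* if $G[X]$ is neither empty nor complete, that is, if $F[X]$ has an edge. Let $\Gamma$ be the graph on all cells in which $X$ and $Y$ are adjacent when $F[X,Y]$ has an edge. These are the "anisotropic" edges of [1]. The conditions of [1] are as follows.

- **A.** Each $G[X]$ is empty, complete, a perfect matching, the complement of one, or a 5-cycle.
- **B.** Each $G[X,Y]$ is empty, complete, a disjoint union of equal stars with centers forming one cell and leaves the other, or the bipartite complement of such a union.
- **C.** No path of equal-sized cells in $\Gamma$ joins two distinct heterogeneous cells.
- **D.** $\Gamma$ has no cycle of equal-sized cells.
- **E.** $\Gamma$ has no path $XY_1\dots Y_lZ$, and no such cycle with $Z=X$, in which $|X|<|Y_1|=\dots=|Y_l|>|Z|$.
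- **F.** $\Gamma$ has no path $XY_1\dots Y_l$ in which $|X|<|Y_1|=\dots=|Y_l|$ and $Y_l$ is heterogeneous.
- **G.** Each component of $\Gamma$ is a tree, and sizes never decrease along a path that starts at a smallest cell of the component.
- **H.** Each component has at most one heterogeneous cell, and such a cell is a smallest cell of the component.

**Proposition.** *Amenability is equivalent to conditions* **A–F**, *and also to conditions* **A, B, G, H**.

*Proof.* We compare both lists with (ii). Conditions **A** and **B** together say exactly that every block of the flip with minimum degree at least 2 is a 5-cycle.

Assume (ii). Such a block lies in the core, so **A** and **B** hold. Suppose one of **C–F** fails. Take the blocks of the flip along the offending path or cycle, together with the inner blocks of any heterogeneous ends. They form a subgraph of minimum degree at least 2, because in a nonempty cross block the vertices of a strictly smaller cell have degree at least 2. This subgraph has an edge between two cells, contrary to (ii).

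Assume **A–F**. A cycle in $\Gamma$ would violate **D** or, at a maximal run of its largest cells, **E**. By **E**, sizes along a path never decrease after an increase. This gives **G**. By **G** and **F**, sizes are constant along the path from a smallest cell of a component to a heterogeneous cell. Together with **C**, this gives **H**.

Assume **A, B, G, H**. Root each tree at its heterogeneous cell if it has one, and otherwise at a smallest cell. In the flip, a vertex of a non-root cell has no neighbor in its own cell and exactly one in the parent cell. So, in computing the core, we can delete all non-root cells from the leaves upward. What remains is a disjoint union of inner blocks, and **A** gives (ii). ∎
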